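\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{$\mathbf{Z_2}$--Systolic Freedom by Stretching a Collar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Freedman's theorem that $S^2\times S^1$ is
systolically free over $\Z_2$. Counting shows that a hyperbolic surface
with no short essential loop has a mod $2$ homology class with only very
long representatives. We embed the surface so that the $2$--spheres cut
out this class, and then stretch its collar.
\end{abstract}

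\setcounter{section}{-1}
\section{Introduction}

A closed surface other than the sphere cannot have small area if all of
its essential loops are long. This principle goes back to Loewner and Pu;
see \cite{CK} for a survey. In dimension three the corresponding question
is whether long loops and large surfaces together force large volume.

For a closed Riemannian $3$--manifold $M$, put
\begin{equation}
\sys_k(M)=\inf\{\,k\text{--volume of }Z \;:\; 0\neq[Z]\in H_k(M;\Z_2)\,\},
\end{equation}
where $Z$ runs over smooth singular cycles mod $2$. In particular
$\sys_3=\vol$. One calls $M$ \emph{$\Z_2$--systolically free} if
\begin{equation}\label{free}
\inf_g\ \frac{\vol(M,g)}{\sys_2(M,g)\,\sys_1(M,g)}=0,
\end{equation}
the infimum being over all smooth Riemannian metrics.

With integer coefficients, freedom was discovered by Gromov \cite{G} and
turned out to be very common \cite{BK}. Gromov expected it not to occur
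mod $2$ (see \cite{KS}). Freedman \cite{F}, motivated by quantum codes,
refuted this by proving \eqref{free} for $S^2\times S^1$.

His proof starts from arithmetic surfaces with a uniform spectral gap and
an isometry of large order. The mapping tori are converted into
$S^2\times S^1$ by metrically controlled Dehn surgeries, and the
$2$--systole is estimated using an area minimizer and Buser's inequality.
The later accounts \cite{FML,Fe} follow this plan, as does Chen's
extension to $\mathbb{RP}^3\#\mathbb{RP}^3$ \cite{C}. Stronger kinds of
freedom are now known for high dimensional manifolds of varying topology
\cite{FH,FL}.

We will prove Freedman's theorem (Theorem \ref{main}) working inside
$S^2\times S^1$ throughout. The outside facts needed are the residual
finiteness of surface groups, the classification of surfaces, and the
co-area inequality. The idea is that a surface of large genus has too many
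mod $2$ classes for all of them to be short, while $S^2\times S^1$ has
only one nonzero class in dimension two. So we may pick a long class on
the surface, and arrange that every nontrivial $2$--cycle meets the
surface in that class.

Several ingredients are borrowed. Hyperbolic surfaces of large injectivity
radius, and the slicing of a $2$--cycle by parallel copies of such a
surface, appear in \cite{F}. Inserting a long cylinder is a familiar
device in the integral theory \cite{BK,KS}. The count is the
sphere-covering bound of coding theory; compare \cite[Section 5]{KM},
where it is shown that there are cochains far from every coboundary. I have
not found these ingredients combined in this way before.

Sections 1 and 2 contain the whole proof. Section 3 is a supplement,
showing that a variant of the construction also gives the growth estimates
of \cite{F}, and in fact any prescribed rate of growth.

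\section{The Metrics}

Let $M=S^2\times S^1$, let $P=S^2\times\{1\}$, and let $w$ be the nonzero
element of $H^1(M;\Z_2)$, which is Poincar\'e dual to $P$. A loop is
\emph{essential} if it is not contractible.

Fix $L\geq1$. Our input is a closed connected orientable hyperbolic
surface $(\Sigma,h)$, of some genus $n+1$ and hence of area $4\pi n$,
together with a class $\alpha\in H_1(\Sigma;\Z_2)$ such that:
\begin{enumerate}
\item[(i)] every essential loop in $\Sigma$ has length at least $L$;
\item[(ii)] every cycle representing $\alpha$ has length greater than $cn$.
\end{enumerate}
The constant $c>0$ does not depend on $L$. Such pairs are produced at the
end of the section.

First we place $\Sigma$ in $M$. Start with the torus
$(\text{equator})\times S^1$ and add $n$ small handles away from $P$. The
result has genus $n+1$ and meets $P$ transversely in a single
nonseparating curve. By (ii), $\alpha\neq0$, so $\alpha$ is also
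represented by a nonseparating simple closed curve: take any
representative, resolve its crossings, and band its components together.
On closed orientable surfaces of the same genus, any two nonseparating
curves correspond under a diffeomorphism \cite[Section 1.3]{FM}. We may
therefore embed $\Sigma$ in $M$ with $[\Sigma\cap P]=\alpha$, which says
that
\begin{equation}\label{dual}
\alpha\ \text{ is Poincar\'e dual in $\Sigma$ to }\ w|_\Sigma .
\end{equation}

Choose a collar $\Sigma\times[-3,3]\subset M$, with second coordinate $t$.
The metric is made in three steps.
\begin{enumerate}
\item[(A)] Let $g_0$ be any metric on $M$ equal to $h+dt^2$ on the collar.

\item[(B)] Choose $\lambda\geq L$ so large that every essential loop in
$(M,\lambda^2g_0)$ has length at least $L$. Let $f\geq1$ be a smooth
function equal to $1$ on $\Sigma\times[-1,1]$ and to $\lambda$ outside
$\Sigma\times(-2,2)$.

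\item[(C)] Let $T=\max\{2,\vol(M,f^2g_0)\}$. Choose a smooth function
$\beta(t)\geq0$, supported in $(-1,1)$, with
$\int_{-1}^1\sqrt{1+\beta}\,dt=T$, and set
\begin{equation}
g_L=f^2g_0+\beta(t)\,dt^2 .
\end{equation}
\end{enumerate}
Thus $g_L\geq f^2g_0$ everywhere, and the \emph{neck} $\Sigma\times[-1,1]$
has become isometric to the Riemannian product $(\Sigma,h)\times[0,T]$.

It remains to find $\Sigma$ and $\alpha$. Fix once and for all a closed
hyperbolic surface $S$ of genus $2$.

\begin{lem}\label{count}
There is a constant $c>0$ such that, in every connected $n$--sheeted cover
$\Sigma$ of $S$, fewer than $2^n$ classes of $H_1(\Sigma;\Z_2)$ contain a
cycle of length at most $cn$.
\end{lem}

\begin{proof}
Give $S$ its usual cell structure, with one vertex and four edges. There
is a constant $K>0$ such that every loop in $S$ of length $\ell$ is freely
homotopic to an edge loop with at most $K\ell$ edges. This is trivial for
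contractible loops. For an essential loop, cut it into $\lceil\ell\rceil$
arcs of length at most $1$, and join the cut points to the vertex by
shortest paths. This writes it as a product of $\lceil\ell\rceil$ based
loops of length at most $1+2\diam S$. Such loops represent only finitely
many elements of $\pi_1S$, and $\lceil\ell\rceil/\ell$ is bounded because
essential loops in $S$ cannot be arbitrarily short. The claim follows.

Homotopies lift, so the same $K$ works for the lifted cell structure on
$\Sigma$, which has $4n$ edges. Put $c=1/(8K)$. A mod $2$ cycle of length
at most $cn$ splits into loops, so it is homologous to a sum of at most
$n/8$ edges. The number of such sums is
\[
\sum_{k\leq n/8}\binom{4n}{k}
\leq 16^{n/8}\sum_{k}\binom{4n}{k}16^{-k}
=\Bigl(\sqrt2\,\bigl(\tfrac{17}{16}\bigr)^4\Bigr)^n<2^n .\qedhere
\]
\end{proof}

Only finitely many nontrivial conjugacy classes of $\pi_1S$ contain loops
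shorter than $L$. The group $\pi_1S$ is residually finite \cite{H}, so
some normal subgroup of finite index $n$ misses all of them. The
corresponding cover $\Sigma$ has genus $n+1$ and satisfies (i). Since
$H_1(\Sigma;\Z_2)$ has $2^{2n+2}$ elements, Lemma \ref{count} provides a
class $\alpha$ satisfying (ii).

\section{Proof of Freedom}

\begin{prop}\label{volume}
$\vol(M,g_L)\leq14\,nT$.
\end{prop}

\begin{proof}
The neck has volume $4\pi nT$. Outside the neck $g_L=f^2g_0$, so by (C)
the rest has volume at most $T$.
\end{proof}

\begin{prop}\label{two}
$\sys_2(M,g_L)\geq c\,nT$.
\end{prop}

\begin{proof}
Write the neck isometrically as $\Sigma\times[0,T]$. Let $Z$ be a
$2$--cycle with $[Z]\neq0$, so that $[Z]$ is dual to $w$. By Sard's
theorem, for almost every $s\in[0,T]$ the simplices of $Z$ and their faces
are transverse to $\Sigma\times\{s\}$. For such $s$ the slice
$Z_s=Z\cap(\Sigma\times\{s\})$ is a $1$--cycle dual to the restriction of
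$w$. By \eqref{dual} it represents $\alpha$. The co-area inequality and
(ii) now give
\[
\area(Z)\geq\int_0^T\length(Z_s)\,ds\geq c\,nT.\qedhere
\]
\end{proof}

\begin{prop}\label{one}
$\sys_1(M,g_L)\geq L$.
\end{prop}

\begin{proof}
A homologically nontrivial $1$--cycle contains an essential loop $\gamma$,
and we show that $\gamma$ has length at least $L$.

If $\gamma$ lies in the collar, its projection to $\Sigma$ is essential
and no longer than $\gamma$, so (i) applies. If $\gamma$ misses
$\Sigma\times(-2,2)$, it lies where $g_L=\lambda^2g_0$, so (B) applies.
In the remaining case $\gamma$ crosses one of the two slabs
$2\leq|t|\leq3$, and each of these has width $\lambda\geq L$.
\end{proof}

\begin{thm}[Freedman]\label{main}
The manifold $S^2\times S^1$ is $\Z_2$--systolically free.
\end{thm}

\begin{proof}
By Propositions \ref{volume}, \ref{two} and \ref{one},
\[
\frac{\vol(M,g_L)}{\sys_2(M,g_L)\,\sys_1(M,g_L)}
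\leq\frac{14\,nT}{c\,nT\cdot L}=\frac{14}{cL}\longrightarrow0
\qquad\text{as }L\to\infty.\qedhere
\]
\end{proof}

The same argument proves \eqref{free} for every closed connected
orientable $3$--manifold $M$ with $b=\dim H^1(M;\Z_2)\geq1$, for instance
$\mathbb{RP}^3$. For each nonzero $w\in H^1(M;\Z_2)$ choose an embedded
loop on which $w$ is nonzero, keeping these loops disjoint. Take the
boundary of a thin tube about the loop and add $n$ small handles. The
class $w$ is nonzero on this surface, so as before the surface can be
identified with $\Sigma$ in such a way that \eqref{dual} holds. Carry out
(A)--(C) on all $2^b-1$ collars at once, with a common $\lambda$ and $T$.
The bound in Proposition \ref{volume} is multiplied by $2^b-1$.
Proposition \ref{two} holds because each nonzero class has a neck of its
own, and Proposition \ref{one} is unchanged.

\section{Rates of Growth}

Freedman's family has volume of order $k$, $2$--systole at least of order
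$k$, and $1$--systole at least of order $(\log k)^{1/2}$, where $k$ is the
genus of his surfaces. In section 1 we made no attempt to bound $T$ in
terms of $L$. The next proposition shows that estimates of this kind also
follow from Lemma \ref{count}, and with any function in place of
$(\log k)^{1/2}$. Instead of making the neck long, we make the volume
outside it negligible by pulling back a metric from the plane. Pulling
back from a space of lower dimension is a standard method in systolic
geometry \cite{B}.

\begin{prop}\label{rates}
There is a constant $C$ such that, for all $A>0$ and $L\geq1$, some metric
on $M=S^2\times S^1$ satisfies
\[
\vol\leq CA,\qquad\sys_2\geq A,\qquad\sys_1\geq L .
\]
\end{prop}

\begin{proof}
\emph{The surface.} View $S$ as a four-holed sphere with two tubes
$S^1\times[0,1]$ attached. Map $S$ to the figure eight by collapsing the
holed sphere to the vertex and projecting each tube to one circle. For the
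projection use a fixed smooth nondecreasing surjection $[0,1]\to[0,1]$
that is constant near both ends. Free groups are residually finite, so the
figure eight has a finite connected cover $G$, of degree $n$ say, with no
cycle of fewer than $L$ edges. Let $(\Sigma,h)$ be the induced cover of
$S$, and $r\colon\Sigma\to G$ the induced map. The surface $\Sigma$ has a
four-holed sphere for each vertex of $G$ and a tube for each edge. Hence
it is connected, and $r$ is onto on fundamental groups.

Consider the maps $\psi\colon G\to S^1\subset\mathbb{C}$ that send all
vertices to $1$ and wind each edge uniformly either once or twice. Reduced
mod $2$, they realize all $2^{n+1}$ classes of $H^1(G;\Z_2)$, and these
classes stay distinct under $r^*$. By Lemma \ref{count} we can choose
$\psi$ so that the class $\alpha$ dual to $\phi=\psi\circ r$ satisfies
(ii). The map $\phi$ is smooth, and $|d\phi|\leq B$ for a constant $B$
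independent of $G$ and $\psi$.

\emph{The metric.} Let $p\colon M\to S^1$ be the projection. By general
position, embed $G$ in $M$ with $p|_G$ homotopic to $\psi$. Identify
$\Sigma$, sphere by sphere and tube by tube, with the boundary of a
regular neighborhood of $G$. Then $p|_\Sigma$ is homotopic to $\phi$, so
\eqref{dual} holds. Moreover $p$ is homotopic to a smooth map
$\Phi\colon M\to S^1$ with $\Phi(x,t)=\phi(x)$ on a collar
$\Sigma\times[-3,3]$.

Let $\rho\colon M\to[1,L]$ be smooth, equal to $1$ where $|t|\leq2$ and to
$L$ outside the collar, and put $F=\rho\,\Phi\colon M\to\mathbb{C}$. Let
$\chi(t)\in[0,1]$ be smooth, supported in $[-2,2]$ and equal to $1$ on
$[-1,1]$. With $\tau=A/(2cn)$, any metric $g_0$ on $M$, and
$\epsilon>0$, set
\begin{equation}\label{thin}
g=F^*|dz|^2+\chi(t)\,(h+\tau^2dt^2)+\epsilon g_0 .
\end{equation}

\emph{Volume.} At $\epsilon=0$ the form \eqref{thin} has rank at most two
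outside $\Sigma\times[-2,2]$, so that region has no volume. On
$\Sigma\times[-2,2]$ it is at most $(1+B^2)h+\tau^2dt^2$. Its total volume
is therefore at most
\[
(1+B^2)\cdot4\pi n\cdot4\tau=8\pi(1+B^2)A/c .
\]
By continuity, $\vol(M,g)\leq CA$ for small $\epsilon$, with
$C=9\pi(1+B^2)/c$.

\emph{Surfaces.} On $\Sigma\times[-1,1]$ the metric $g$ dominates a
product of length $2\tau$. The proof of Proposition \ref{two} uses only
this, (ii) and \eqref{dual}, and gives $\sys_2\geq cn\cdot2\tau=A$.

\emph{Loops.} Let $\gamma$ be essential in $M$. Since $g\geq F^*|dz|^2$,
it suffices to bound the length of the plane loop $F\circ\gamma$. This
loop has nonzero winding number about the origin. If $\gamma$ leaves the
collar, then $F\circ\gamma$ passes through a point of modulus $L$ and also
meets the opposite ray, so it has length at least $2L$. If $\gamma$ stays
in the collar, its projection to $G$ is essential, so it covers a cycle of
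at least $L$ edges. Each of these edges contributes at least $2\pi$ to the
length of $\Phi\circ\gamma$. Since $\rho\geq1$, the loop $F\circ\gamma$
has length at least $2\pi L$.
\end{proof}

The choice $A=k$, $L=(\log k)^{1/2}$ recovers Freedman's three estimates,
but $L=k$ is equally allowed. A rate of freedom thus has content only when
the local geometry is constrained, for example by the curvature
normalization proposed in \cite[Section 3]{F}. Under bounded local
geometry, Alpert, Balitskiy and Guth \cite{ABG} prove that
$\sys_1\sys_2\leq C_\delta\vol^{1+\delta}$ for every $\delta>0$. The
theorem of \cite{F} asserts no curvature-normalized rate, leaving that
question to \cite{FML}, and none is claimed here.

\end{document}
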